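# A short proof of Kato–Temple eigenvalue concentration for random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cape, Tang and Priebe that compares the eigenvalues of a random adjacency matrix in a given interval with those of its expectation. The upper and lower bounds both follow from Hoeffding's inequality and one matrix identity from the Lehmann–Kahan theory of eigenvalue enclosures. The argument sharpens the original bounds, allows repeated and interior eigenvalues, and extends to singular values of randomly perturbed matrices.

## 1. Introduction

### 1.1. Overview

Spectral inference for a random graph depends on how far the eigenvalues of the adjacency matrix $A$ lie from those of the edge probability matrix $P=\mathbb E A$. Weyl's inequality bounds every such distance by $\|E\|_2$, where $E=A-P$. Cape, Tang and Priebe [2, Theorem 3.3] showed that eigenvalues separated from the rest of the spectrum move much less. Their bound consists of a fluctuation term and a term of order $\|E\|_2^2$ divided by the separation.

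The proof in [2] adapts Kato's method [5]. It builds a test vector orthogonal to several eigenvectors of $A$, expands a Kato–Temple quotient in the coefficients of that vector, and estimates the cross terms in the numerator and denominator. It then refers to a further argument of Kato to eliminate the coefficients. The lower bound requires a second calculation.

We replace these steps by a count. The eigenvalues of $A$ in an interval $(x,y)$ correspond to the positive eigenvalues of $(A-x)(y-A)$. If the columns of $W$ are orthonormal eigenvectors of $P$, then
$$
W^\top (A-x)(y-A)W=(B-x)(y-B)-R^\top R,
$$
where $B=W^\top AW$ and $\|R\|_2\le\|E\|_2$. It suffices to choose $x$ and $y$ so that the right side is positive definite. Fixing the left endpoint gives the upper bound, and fixing the right endpoint gives the lower bound. There is no quotient to estimate and there are no coefficients to eliminate.

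Two conventions are implicit in [2]: the denominators in the bounds are positive, and the probabilities refer to the original law of the graph. We state both explicitly. Section 3.3 shows that the theorem is false without either one.

### 1.2. Inhomogeneous random graphs and earlier work

Lu and Peng [8] proved that $\|E\|_2\le(2+o(1))\sqrt\Delta$ with probability $1-o(1)$ when the maximum expected degree $\Delta$ is $\omega(\log^4 n)$. O'Rourke, Vu and Wang [9] improved on Weyl's inequality for random perturbations of low rank matrices.

Eldridge, Belkin and Wang [3] used the min-max principle to obtain bounds similar in shape to ours. Like us, they control $E$ on a span of eigenvectors of $P$ by applying Hoeffding's inequality entry by entry. Their results concern the ends of the spectrum and require a gap of order $\|E\|_2$ for the upper bound. The theorem of [2] allows interior intervals and has no such hypothesis.

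The deterministic idea used here is classical. Lemma 2.1 is a consequence of Lehmann's inclusion theorem [7], and the matrix on the right of the identity above occurs in Kahan's formulation of that theorem; see [10, Chapter 10] and [1]. Knyazev [6, Chapter 3] shows that Lehmann's method gives better deterministic bounds than Kato's. We claim no novelty for the lemma, which we prove directly. Our contribution is to show that this simple case of Lehmann's theory gives the whole theorem of [2], with better constants.

### 1.3. Organization

Section 2 fixes notation and states the counting lemma. Section 3 contains the results and two examples, and Section 4 gives a consequence for graph inference. The proofs are in Section 5. The proof of the main theorem is contained in Sections 5.1–5.3 and uses no outside result beyond Hoeffding's inequality and the spectral theorem.

## 2. Setup and notation

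We write $\|\cdot\|_2$ for the spectral norm, identify a scalar with that multiple of the identity, and count eigenvalues with multiplicity.

Let $P\in[0,1]^{n\times n}$ be symmetric. In the inhomogeneous Erdős–Rényi model (IERM), $A$ is symmetric and its entries $A_{ij}\sim\mathrm{Bernoulli}(P_{ij})$, $i\le j$, are independent. Put $E:=A-P$.

Fix an interval $(\alpha,\beta)\subset\mathbb R_{>0}$, possibly with $\beta=\infty$, containing exactly $d$ eigenvalues of $P$. Denote them by $\lambda_1\le\dots\le\lambda_d$, and fix corresponding orthonormal eigenvectors $w_1,\dots,w_d$. Define the event
$$
\mathcal N:=\{(\alpha,\beta)\text{ contains exactly $d$ eigenvalues of }A\}.
$$
On $\mathcal N$, denote these eigenvalues by $\lambda_1(A)\le\dots\le\lambda_d(A)$. We say that a statement holds *on $\mathcal N$ with exceptional probability $p$* if
$$
\mathbb P[\mathcal N\text{ occurs and the statement fails}]\le p .
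$$

The following lemma is deterministic.

**Lemma 2.1 (Counting lemma).** *Let $P,E$ be real symmetric matrices and $A=P+E$. Let the columns of $W$ be $r$ orthonormal eigenvectors of $P$ with eigenvalues in $[a,b]$, and suppose $\|W^\top EW\|_2\le s$. If $x<a-s$, $y>b+s$ and*
$$
(a-s-x)(y-b-s)>\|E\|_2^2,
$$
*then $A$ has at least $r$ eigenvalues in $(x,y)$.*

## 3. Results

### 3.1. Results for random graphs

We begin with the theorem of Cape, Tang and Priebe.

**Theorem 3.1 (IERM eigenvalue bounds; [2, Theorem 3.3]).** *Fix $k\in[d]$ and $t>0$, and put $l:=d-k+1$. Define*
$$
\zeta^+:=\frac{k\|E\|_2^2+(3\lambda_k-\alpha+3t)\,k(k-1)t}{\lambda_1-\alpha-(k(k-1)+1)t},
$$
$$
\zeta^-:=\frac{l\|E\|_2^2+\big((\beta-\lambda_k)+(\lambda_d-\lambda_k)+3t\big)\,l(l-1)t}{\beta-\lambda_d-(l(l-1)+1)t},
$$
*with $\zeta^-:=l(l-1)t$ if $\beta=\infty$. Each of the following holds on $\mathcal N$, provided its denominator is positive:*

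* *$\lambda_k(A)\le\lambda_k+t+\zeta^+$, with exceptional probability $\big(k+\binom k2\big)2e^{-t^2}$;*
* *$\lambda_k(A)\ge\lambda_k-t-\zeta^-$, with exceptional probability $\big(l+\binom l2\big)2e^{-t^2}$.*

*The bounds hold together with exceptional probability $\big(d+\binom d2\big)2e^{-t^2}$.*

Our argument gives the following stronger statement. Note that $2\big(r+\binom r2\big)=r(r+1)$, so the probabilities are unchanged.

**Theorem 3.2 (Sharpened bounds).** *Let $k,l,t$ be as above. If $kt<\lambda_1-\alpha$, then on $\mathcal N$, with exceptional probability $k(k+1)e^{-t^2}$,*
$$
\lambda_k(A)\le\lambda_k+kt+\frac{\|E\|_2^2}{\lambda_1-\alpha-kt}. \tag{3.1}
$$
*If $lt<\beta-\lambda_d$, then on $\mathcal N$, with exceptional probability $l(l+1)e^{-t^2}$,*
$$
\lambda_k(A)\ge\lambda_k-lt-\frac{\|E\|_2^2}{\beta-\lambda_d-lt}, \tag{3.2}
$$
*where the fraction is zero if $\beta=\infty$. All applicable bounds, for all $k$, hold together with exceptional probability $d(d+1)e^{-t^2}$.*

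**Remark 3.3 (Conditioning).** In [2] the theorem is phrased by conditioning on $\mathcal N$ and on the further event that every $\langle Aw_i,w_i\rangle$ lies in $(\alpha,\beta)$. We do not need the further event. The union bounds in the proof in [2] are taken under the original law of $A$, so they estimate the exceptional probability defined in Section 2. The application in [2, Section 4.2] uses the theorem in the same way. To bound a conditional probability of failure, one must divide by the probability of the conditioning event; see Example 3.7.

The unconditional result of [2] also follows.

**Theorem 3.4 (IERM singular value bounds, unconditional).** *Fix $d$ and constants $C>c>0$, and suppose the maximum expected degree satisfies $\Delta=\omega(\log^4n)$. Suppose the $d$ largest singular values $\sigma_1\le\dots\le\sigma_d$ of $P$ are at least $C\Delta$, and the others are at most $c\Delta$. Let $\hat\sigma_1\le\dots\le\hat\sigma_d$ be the $d$ largest singular values of $A$. For any $t=t(n)\to\infty$, with probability $1-o(1)$,*
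$$
\max_{k\in[d]}|\hat\sigma_k-\sigma_k|\le dt+\frac{27}{C-c}.
$$

Taking $t=\log^\delta n$ gives [2, Theorem 3.7].

### 3.2. Results for matrix perturbation theory

Following [9], call a random $m\times n$ matrix $E$ *$(C,c,\gamma)$-concentrated* if
$$
\mathbb P[|\langle Ev,u\rangle|>t]\le Ce^{-ct^\gamma}
$$
for all unit vectors $u,v$ and all $t>0$.

**Theorem 3.5 (Singular value bounds).** *Let $M\in\mathbb R^{m\times n}$ be fixed and let $E$ be $(C,c,\gamma)$-concentrated. Let $\sigma_1\le\dots\le\sigma_d$ be $d$ of the singular values of $M$, all lying in $(\alpha,\beta)\subset\mathbb R_{>0}$. Let $\mathcal N$ be the event that this interval contains exactly $d$ singular values $\hat\sigma_1\le\dots\le\hat\sigma_d$ of $M+E$. Then Theorems 3.1 and 3.2 hold with $\sigma_i,\hat\sigma_i$ in place of $\lambda_i,\lambda_i(A)$. The exceptional probabilities are $r^2Ce^{-ct^\gamma}$, where $r=k,l,d$ for the upper, lower and joint statements respectively.*

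This contains [2, Theorem 3.12], whose exceptional probabilities are the larger quantities $r(r+1)C\exp(-c(t/2)^\gamma)$.

### 3.3. Two illustrative examples

These examples show that the two conventions in Theorem 3.1 are necessary. In both, $d=k=1$.

**Example 3.6 (The denominators must be positive).** Let $n=2$ and let every entry of $P$ be $0.9$, so that $\lambda_1=1.8$. Take $(\alpha,\beta)=(0.3,3.3)$ and $t=1.51$. With probability $0.729$, every entry of $A$ is $1$. In that case $\lambda_1(A)=\langle Aw_1,w_1\rangle=2$, $\|E\|_2=0.2$ and $\zeta^\pm=-4$. Both bounds then fail, although $2e^{-t^2}<0.21$. ▲

**Example 3.7 (The probabilities cannot be conditional ones).** Let $X$ be uniform on $\{0,1\}^{m\times m}$, with $m$ large, and put
$$
A=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}.
$$
The only positive eigenvalue of $P$ is $\lambda_1=m/2$, and $\|E\|_2\le m/2$. Choose $\alpha\in(0,1/m)$ smaller than every nonzero singular value of every matrix in $\{0,1\}^{m\times m}$. Take $\beta=m^2$ and $t=2$. Both denominators are then positive, and $\zeta^-\le1$.

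The event $\mathcal N$ says that $X$ has rank one, that is, $X=\mathbf 1_S\mathbf 1_T^\top$ for nonempty $S,T\subset[m]$. On this event $\langle Aw_1,w_1\rangle=|S||T|/m$ also lies in $(\alpha,\beta)$, and
$$
\lambda_1(A)=\sqrt{|S||T|}\le\tfrac12(|S|+|T|).
$$
Hence the lower bound fails whenever $|S|+|T|<m-6$. Given $\mathcal N$, the sets $S$ and $T$ are independent uniform nonempty subsets of $[m]$. By the central limit theorem, the conditional probability that $|S|+|T|<m-6$ tends to $1/2$, which exceeds $2e^{-4}$. ▲

## 4. Application to graph inference

Suppose $P$ is positive semidefinite of rank $d$, as in a random dot product graph, with smallest positive eigenvalue $\lambda_1$. Suppose also that $\mathbb P[\|E\|_2>\rho]\le\delta$, where $0<\rho<\lambda_1/2$. Take $(\alpha,\beta)=(\rho,\infty)$. By Weyl's inequality, $\|E\|_2\le\rho$ implies $\mathcal N$. For $0<t<\lambda_1-\rho$, Theorem 3.2 therefore gives
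$$
\lambda_1-dt\le\lambda_1(A)\le\lambda_1+t+\frac{\rho^2}{\lambda_1-\rho-t}
$$
with probability at least $1-\delta-d(d+1)e^{-t^2}$.

The statistic $\lambda_1(A)$ is used to test for community structure in a three block model in [2, Section 4.2]. In that setting the lower margin improves from $7t$ to $3t$ at the same confidence level.

## 5. Appendix

### 5.1. Proof of Lemma 2.1

Put $B:=W^\top AW$ and $R:=AW-WB$. The matrix $B$ is the sum of $W^\top EW$ and a diagonal matrix with entries in $[a,b]$, so its eigenvalues lie in $[a-s,b+s]$. Since $P$ preserves the range of $W$, we have $R=(I-WW^\top)EW$. Thus $W^\top R=0$ and $\|R\|_2\le\|E\|_2$.

Multiplying the transpose of $(A-x)W=W(B-x)+R$ by $(y-A)W=W(y-B)-R$ gives
$$
W^\top(A-x)(y-A)W=(B-x)(y-B)-R^\top R .
$$
Every eigenvalue of $(B-x)(y-B)$ is at least $(a-s-x)(y-b-s)>\|R\|_2^2$, so the right side is positive definite.

Thus $(A-x)(y-A)$ is positive definite on an $r$-dimensional subspace, and so has at least $r$ positive eigenvalues. Its eigenvalues are the numbers $(\mu-x)(y-\mu)$ for eigenvalues $\mu$ of $A$, and such a number is positive exactly when $x<\mu<y$. ∎

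### 5.2. Proof of Theorem 3.2

Hoeffding's inequality [4] states that a sum of independent centered variables, confined to intervals of lengths $L_i$, exceeds $t$ in absolute value with probability at most $2\exp(-2t^2/\sum L_i^2)$. For fixed unit vectors $u,v$,
$$
\langle Eu,v\rangle=\sum_i u_iv_iE_{ii}+\sum_{i<j}(u_iv_j+u_jv_i)E_{ij}.
$$
Each $E_{ij}$ is confined to an interval of length one, and the squared coefficients sum to at most $2\sum_{i,j}u_i^2v_j^2=2$. Therefore, as in [2],
$$
\mathbb P[|\langle Eu,v\rangle|>t]\le2e^{-t^2}. \tag{5.1}
$$

For $J\subset[d]$ of size $r$, let $W_J$ have columns $w_i$, $i\in J$. Let $\mathcal G_J$ be the event that all entries of the symmetric matrix $W_J^\top EW_J$ are at most $t$ in absolute value. By (5.1), this event fails with probability at most $r(r+1)e^{-t^2}$. On $\mathcal G_J$, the Frobenius norm gives $\|W_J^\top EW_J\|_2\le rt$.

*Upper bound.* Let $J=\{1,\dots,k\}$ and work on $\mathcal N\cap\mathcal G_J$. Let $y$ be any number greater than the right side of (3.1). Lemma 2.1, with $[a,b]=[\lambda_1,\lambda_k]$, $s=kt$ and $x=\alpha$, gives at least $k$ eigenvalues of $A$ in $(\alpha,y)$. Since $\lambda_k(A)$ is the $k$th smallest eigenvalue above $\alpha$, we have $\lambda_k(A)<y$. This proves (3.1).

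*Lower bound.* Let $J=\{k,\dots,d\}$ and work on $\mathcal N\cap\mathcal G_J$. Let $x$ be any number less than the right side of (3.2). Apply Lemma 2.1 with $[a,b]=[\lambda_k,\lambda_d]$, $s=lt$ and $y=\beta$, or with $y$ sufficiently large if $\beta=\infty$. It gives at least $l$ eigenvalues of $A$ in $(x,\beta)$. Since $\lambda_k(A)$ is the $l$th largest eigenvalue below $\beta$, we have $\lambda_k(A)>x$. This proves (3.2).

The joint statement follows because $\mathcal G_{[d]}\subset\mathcal G_J$ for every $J$. ∎

### 5.3. Proof of Theorem 3.1

It remains to compare constants. Put $(r,g)=(k,\lambda_1-\alpha)$ for the upper bound and $(r,g)=(l,\beta-\lambda_d)$ for the lower bound. When $g$ is finite, both $\zeta^+$ and $\zeta^-$ have the form
$$
\zeta=\frac{r\|E\|_2^2+h\,r(r-1)t}{D},\qquad D=g-(r(r-1)+1)t>0,
$$
with $h\ge g$. Indeed, $3\lambda_k-\alpha+3t\ge\lambda_1-\alpha$ and $(\beta-\lambda_k)+(\lambda_d-\lambda_k)+3t\ge\beta-\lambda_d$.

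Since $r(r-1)+1\ge r$, we have $0<D\le g-rt\le h$. Hence Theorem 3.2 applies, and
$$
t+\zeta\ \ge\ (r(r-1)+1)t+\frac{r\|E\|_2^2}{D}\ \ge\ rt+\frac{\|E\|_2^2}{g-rt}.
$$
For the lower bound with $\beta=\infty$, the comparison is simply $t+l(l-1)t\ge lt$. ∎

### 5.4. Proof of Theorem 3.5

For a matrix $X$, write $\tilde X=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}$. The positive eigenvalues of $\tilde X$ are the nonzero singular values of $X$, and $\|\tilde X\|_2=\|X\|_2$.

Choose orthonormal left and right singular vectors $u_i,v_i$ of $M$ for the $\sigma_i$. The vectors $w_i=2^{-1/2}(u_i^\top,v_i^\top)^\top$ are orthonormal, satisfy $\tilde Mw_i=\sigma_iw_i$, and have
$$
\langle\tilde Ew_i,w_j\rangle=\tfrac12\big(\langle Ev_i,u_j\rangle+\langle Ev_j,u_i\rangle\big).
$$
A union bound over the ordered pairs $(i,j)\in J\times J$ shows that $\mathcal G_J$, defined with $\tilde E$, fails with probability at most $|J|^2Ce^{-ct^\gamma}$. The rest of Sections 5.2 and 5.3 is deterministic and never uses that $\lambda_1,\dots,\lambda_d$ are the only eigenvalues of $P$ in $(\alpha,\beta)$. It therefore applies to $\tilde M+\tilde E$. ∎

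### 5.5. Proof of Theorem 3.4

Decreasing $t$ strengthens the claim, so assume $t\le\sqrt\Delta$. Take $\alpha=(C+c)\Delta/2$ and $\beta=\infty$. By the bound of [8] stated in Section 1.2, $\|E\|_2\le3\sqrt\Delta$ with probability $1-o(1)$. On this event, for large $n$, Weyl's inequality shows that exactly $d$ singular values of $A$ exceed $\alpha$. Also $\sigma_1-\alpha-dt\ge(C-c)\Delta/3$ for large $n$.

By (5.1), $E$ is $(2,1,2)$-concentrated. Theorem 3.5 therefore gives, outside a further event of probability at most $2d^2e^{-t^2}=o(1)$,
$$
-dt\le\hat\sigma_k-\sigma_k\le dt+\frac{9\Delta}{(C-c)\Delta/3}=dt+\frac{27}{C-c}
$$
for every $k\in[d]$. ∎
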